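\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\CLe}{C_{\mathrm{Lep}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}
\newtheorem*{definition}{Definition}

\title{Phase transitions in the pointwise and uniform minimax rates\\ for random coefficient regression models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holzmann and Meister found the pointwise minimax rate for the coefficient density in the linear random coefficient model with one regressor, a design tail parameter $\beta>1$ and a global condition on the characteristic function of the coefficients. We remove these three restrictions. For bounded, locally H\"older-smooth densities and any number $d$ of regressors we determine the minimax risk up to constant factors, for all polynomial design tails and, more generally, for all positive unimodal design densities. Polynomial tails produce two phase transitions, at $\beta=d/(d+1)$ and at $\beta=1$, each with a logarithmic factor of its own. The uniform risk has the same order as the pointwise risk if and only if $\beta>d/(d+1)$, and adaptation to the smoothness amounts to replacing $n$ by $n/\log n$ in the pointwise rate. The estimator uses quadrature weights of small discrepancy and needs no smoothness of the design density.
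\end{abstract}

\section{Introduction}

We observe i.i.d.\ pairs $(X_j,Y_j)\in\R^d\times\R$, $j=1,\ldots,n$, from the linear random coefficient model
\begin{equation}\label{eq:model}
Y_j=A_{0,j}+\ip{A_{1,j}}{X_j}.
\end{equation}
The latent vector $A_j=(A_{0,j},A_{1,j})$ is independent of $X_j$ and has a Lebesgue density $f_A$ on $\R^D$, where $D=d+1$. Our aim is the exact order of the minimax risk for estimating $f_A$ under local H\"older constraints, as a function of the design density $f_X$.

Nonparametric work on this model goes back to \cite{BH92} and \cite{BFH96}. Convergence rates in arbitrary dimension are given in \cite{HKM10} for compactly supported $f_A$ and Cauchy-type regressors. The closest predecessor of this paper is Holzmann and Meister \cite{HM20}, who study the case $d=1$ of
\begin{equation}\label{eq:poly}
f_X(x)\asymp(1+|x|)^{-\beta-D},\qquad x\in\R^d.
\end{equation}
They show that the pointwise minimax mean squared error for smoothness $\alpha$ has the order $n^{-2\alpha/((\alpha+2)(\beta+1))}$, provided that $\beta>1$ and that the characteristic function $\psi_A$ of $A_j$ satisfies
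\begin{equation}\label{eq:fourier}
\int\operatorname*{ess\,sup}_{y\in\R}|\nabla\psi_A(x,y)|\di x\le c_B.
\end{equation}
For $\beta\le1$, for the uniform risk and for adaptive estimation they give upper bounds without matching lower bounds, and they leave the multivariate case open. Later papers treat regressors with limited variation \cite{GG22,Ch26}, penalized likelihood and sliced Wasserstein estimators for bounded coefficients \cite{DMR21,LYH25}, and matching estimators of related functionals \cite{HM24}. As far as we know, the questions left by \cite{HM20} have not been answered.

We describe the design by the dyadic shells and the numbers
\[
B_0=[-1,1)^d,\qquad B_k=2^kB_0\setminus2^{k-1}B_0\quad(k\ge1),\qquad p_k=2^{kd}\inf_{x\in B_k}f_X(x)\le1.
\]
Throughout we suppose that $p_k>0$ for all $k$. Our pointwise and adaptive upper bounds need nothing else. The lower bounds use the following condition.

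\begin{ass}[Design density]\label{ass:design}
There are a constant $C_X$ and points $z_k\in\R^d$ with $2\le|z_k|\le C_X$ such that the balls $O_k=\{x:|2^{-k}x-z_k|\le1\}$ satisfy $\Pb(X_1\in O_k)\le C_Xp_k$ for all $k\ge0$.
\end{ass}

By Lemma \ref{lem:design}, this holds if $f_X$ is comparable to a positive quasi-concave function or to a product of positive unimodal functions. In particular it covers \eqref{eq:poly} for every $\beta>-1$, Gaussian regressors, and independent Student regressors.

Under Assumption \ref{ass:design} we determine the pointwise minimax rate for all $d\ge1$ and $\alpha>0$. We impose neither \eqref{eq:fourier} nor any support or moment condition on $f_A$. For $d=1$ the rate is the same with and without \eqref{eq:fourier}. Under \eqref{eq:poly} there are five regimes, which are listed in Corollary \ref{cor:rates}. They show that the bound of \cite{HM20} for $\beta<1$ can be improved by a power of $n$. We also show that the logarithm in the uniform bound of \cite{HM20} can be removed, and we reduce the power of the logarithm in their adaptive bound to its optimal value.

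Like \cite{HM20}, we apply a quadrature rule at the design points to a regularized inversion formula. Instead of spacings we use weights with small discrepancy over spherical caps. The integrand is a mixture of indicators of caps, so the quadrature error is controlled without any regularity of $f_A$. Optimized weights for random nodes are known from numerical integration \cite{EGO19,KS21} and from covariate balancing \cite{HW21}, and our discrepancy bound adapts the stratified sampling argument of Beck \cite{Be84}. The lower bound takes from \cite{HM20} the idea of an elongated, band-limited perturbation of a Cauchy density. We superpose such perturbations over many scales and mask them by mass placed away from the point of estimation.

Section \ref{sec:est} defines the estimator. Section \ref{sec:bounds} contains the pointwise and uniform risk bounds, and Section \ref{sec:adapt} treats adaptation. All proofs are in Section \ref{sec:proofs}.

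We write $b=(b_0,b_1)\in\R\times\R^d$ for points of $\R^D$, $|\cdot|$ for the Euclidean norm, $\ind$ for indicators, and $F^{ft}(t)=\int e^{i\ip tb}F(b)\di b$. The relation $\asymp$ means that the ratio of the two sides stays between positive constants. The pair $(A,X)$ is a generic copy of $(A_j,X_j)$.

\section{The estimator}\label{sec:est}

Put $\rho(x)=\sqrt{1+|x|^2}$ and $\theta(x)=(1,x)/\rho(x)$. The normalized data $\Theta_j=\theta(X_j)$ and $U_j=Y_j/\rho(X_j)$ satisfy $U_j=\ip{A_j}{\Theta_j}$. We fix a function $w$ as follows.

\begin{ass}[Kernel]\label{ass:kernel}
The function $w:\R\to\R$ is even, infinitely differentiable, compactly supported and equal to $1$ near the origin.
\end{ass}

Define
\[
K(u)=\frac1{(2\pi)^D}\int_\R w(t)|t|^de^{itu}\di t,\qquad
\tilde w(a)=\frac1{(2\pi)^D}\int_{\R^D}w(|b|)e^{i\ip ab}\di b.
\]
Then $\tilde w$ is a Schwartz function with integral one whose moments of positive order vanish. The second distributional derivatives of $w(t)|t|^d$ and $tw(t)|t|^d$ are finite measures, so
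\begin{equation}\label{eq:K}
|K(u)|+|K'(u)|\le C(1+u^2)^{-1}.
\end{equation}
Let $\nu(\mathrm dx)=\rho(x)^{-D}\di x$. The substitution $b=t\theta(x)$ has Jacobian $|t|^d\rho(x)^{-D}$ and gives $\tilde w(a)=\int K(\ip a{\theta(x)})\,\nu(\mathrm dx)$. Hence, for a bandwidth $h>0$,
\begin{equation}\label{eq:reg}
\tilde f_A(a;h):=\int\tilde w(z)f_A(a+hz)\di z=h^{-D}\int\E\,K\big(\ip{A-a}{\theta(x)}/h\big)\,\nu(\mathrm dx).
\end{equation}

We discretize the last integral shell by shell. We have $\nu(B_k)\asymp2^{-k}$, and the probability measure $\nu_k=\nu(\cdot\cap B_k)/\nu(B_k)$ has a density of order $2^{-kd}$ on $B_k$. A \emph{cap} is a set $\{x\in\R^d:\ip b{\theta(x)}>u\}$ with $b\in\R^D$ and $u\in\R$. Put
\[
J_k=\{j:X_j\in B_k\},\qquad\kappa=\frac{d+1}{2d+1}\in\Big(\frac12,\frac23\Big].
\]
Let $(q_j)_{j\in J_k}\in[0,1]^{J_k}$ be a measurably chosen minimizer of the continuous function
\begin{equation}\label{eq:crit}
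q\mapsto\max\Big\{\max_{j\in J_k}q_j,\ \sup_{H\text{ cap}}\Big|\sum_{j\in J_k}q_j\ind(X_j\in H)-\nu_k(H)\Big|^{1/\kappa}\Big\},
\end{equation}
and let $\lambda_k$ be the minimal value, with $\lambda_k=1$ if $J_k$ is empty. The choice $q=0$ shows that $\lambda_k\le1$. Since $\R^d$ is a cap, it follows that $\sum_{j\in J_k}q_j\le2$. One may regard $1/\lambda_k$ as the effective number of observations in $B_k$. With $W_j=\nu(B_k)q_j$ for $j\in J_k$, our estimator is
\begin{equation}\label{eq:est}
\hat f_A(a;h)=h^{-D}\sum_{j=1}^nW_jK_j,\qquad K_j=K_j(a,h)=K\big((U_j-\ip a{\Theta_j})/h\big).
\end{equation}
The weights depend on $X_1,\ldots,X_n$ only, and $h$ is the sole tuning parameter. We do not study the numerical minimization of \eqref{eq:crit}.

\section{Upper and lower risk bounds}\label{sec:bounds}

The following class is the $D$-dimensional version of the class in \cite{HM20}, with condition \eqref{eq:fourier} left out.

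\begin{definition}
Fix $c_A,r_A,c_M>0$. For $a\in\R^D$ and $\alpha>0$, let $s$ be the largest integer smaller than $\alpha$. The class $\cF(a,\alpha)$ consists of the densities $f_A\le c_M$ which are $s$ times continuously differentiable on $\{b:|b-a|<r_A\}$ and satisfy there
\[
|\partial^\iota f_A(b)-\partial^\iota f_A(a)|\le c_A|b-a|^{\alpha-s}
\]
for every multi-index $\iota$ of order $s$. For a compact rectangle $\cR\subset\R^D$, which may be a single point, put $\cF(\cR,\alpha)=\bigcap_{a\in\cR}\cF(a,\alpha)$.
\end{definition}

Let $\cM$ be the set of nonnegative sequences $\mu=(\mu_k)_{k\ge0}$ with $\sum_k\mu_k\le1$. For real $n\ge1$ set
\begin{equation}\label{eq:V}
\gamma_k(n)=\frac{4^{-k}}{1+np_k},\quad v_k(h,\mu)=\min\big\{1,\,h\,(2^k\mu_k^d)^{1/D}\big\},\quad
V_n(h)=\sup_{\mu\in\cM}\sum_{k\ge0}\gamma_k(n)v_k(h,\mu).
\end{equation}
The function $V_n$ is positive and nondecreasing, and $V_n(h)/h$ is nonincreasing. Therefore $V_n$ is continuous and the equation
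\begin{equation}\label{eq:hn}
h_n^{2\alpha+2D}=V_n(h_n)
\end{equation}
has a unique positive solution $h_n=h_n(\alpha)$. For the same reason, $V_n(h)\asymp h^{2\alpha+2D}$ implies $h\asymp h_n$. In particular $h_m\asymp h_n$ if $m\asymp n$. Since $\sum_k\gamma_k(n)\downarrow0$ we have $h_n\downarrow0$, and the term $k=0$ gives
\begin{equation}\label{eq:hlow}
h_n^{2\alpha+2d+1}\ge1/(1+n).
\end{equation}

\begin{thm}\label{T:up}
Consider model \eqref{eq:model} with $d\ge1$, and let $\alpha>0$ and $a\in\R^D$. For $h\asymp h_n$ the estimator \eqref{eq:est} satisfies
\[
\sup_{f_A\in\cF(a,\alpha)}\E_{f_A}\big[|\hat f_A(a;h)-f_A(a)|^2\big]=\mathcal O(h_n^{2\alpha}).
\]
\end{thm}

This rate cannot be improved, even if $f_X$ is known.

\begin{thm}\label{T:low}
Under Assumption \ref{ass:design}, for all $\alpha,c_A,r_A,c_M>0$, all $a\in\R^D$ and every sequence of estimators $\hat f_n$,
\[
\liminf_{n\to\infty}\,h_n^{-2\alpha}\sup_{f_A\in\cF(a,\alpha)}\E_{f_A}\big[|\hat f_n(a)-f_A(a)|^2\big]>0.
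\]
If $d=1$, $a=0$ and $c_B\ge3$, the supremum may be restricted to the densities which satisfy \eqref{eq:fourier}.
\end{thm}

Solving \eqref{eq:hn} gives explicit rates.

\begin{cor}\label{cor:rates}
Under \eqref{eq:poly}, the pointwise minimax risk over $\cF(a,\alpha)$ has the order
\[
h_n^{2\alpha}\asymp
\begin{cases}
n^{-\frac{2\alpha}{2\alpha+2d+1}},&-1<\beta<\frac d{d+1},\\[3pt]
\big((\log n)^{\frac1{d+1}}/n\big)^{\frac{2\alpha}{2\alpha+2d+1}},&\beta=\frac d{d+1},\\[3pt]
n^{-\frac{2\alpha}{2\alpha+(d+1)(\beta+1)}},&\frac d{d+1}<\beta<1,\\[3pt]
(\log n/n)^{\frac\alpha{\alpha+d+1}},&\beta=1,\\[3pt]
n^{-\frac{2\alpha}{(\alpha+d+1)(\beta+1)}},&\beta>1.
\end{cases}
\]
If instead
\begin{equation}\label{eq:light}
c\exp(-C|x|^r)\le f_X(x)\le C\exp(-c|x|^r),\qquad x\in\R^d,
\end{equation}
for some $c,C,r>0$, then it has the order $(\log n)^{-\frac{2\alpha}{r(\alpha+d+1)}}$.
\end{cor}

For $d=1$ the case $\beta>1$ is the rate of \cite{HM20}, now on the larger class. For $\beta<1$ their upper bound is $n^{-\alpha/(\alpha+2)}$, whereas the minimax rate is $n^{-2\alpha/(2\alpha+3)}$ for $\beta<1/2$ and $n^{-\alpha/(\alpha+\beta+1)}$ for $1/2<\beta<1$. Gaussian regressors correspond to $r=2$.

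Formula \eqref{eq:V} has a geometric meaning. A bounded density can put the mass $\mu_k$ on a needle parallel to the intercept axis which has width $\omega_k=(2^{-k}\mu_k)^{1/D}$ and length $2^k\omega_k$, points towards $a$, and stays away from $a$. For $x\in B_k$ and $h\le\omega_k$, this needle contributes about $\mu_kh/\omega_k=v_k(h,\mu)$ to $\Pb(|\ip{A-a}{\theta(x)}|\le h)$. Once $\beta>d/(d+1)$, long needles dominate the variance.

A thin needle affects only few points $a$. This is the reason why the uniform risk need not carry the usual logarithm.

\begin{thm}\label{T:unif}
Assume \eqref{eq:poly} with $\beta>-1$, and let $\cR$ be a compact rectangle with nonempty interior. Put $h_n^*=h_{n/\log n}$ if $\beta\le d/(d+1)$ and $h_n^*=h_n$ otherwise. Then
\[
\inf_{\hat f_n}\sup_{f_A\in\cF(\cR,\alpha)}\E_{f_A}\Big[\sup_{a\in\cR}|\hat f_n(a)-f_A(a)|^2\Big]\asymp(h_n^*)^{2\alpha},
\]
and the estimator \eqref{eq:est} with $h\asymp h_n^*$ attains this rate.
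\end{thm}

\section{Adaptation}\label{sec:adapt}

\subsection{Adaptation to the design and to the smoothness}

We select the bandwidth by a rule of the type developed in \cite{L91,GL11}. For $\ell\ge1$ put
\begin{equation}\label{eq:shat}
\lambda_{k,\ell}=\min(1,\ell\lambda_k),\quad
\hat\Delta_\ell=\sum_{k\ge0}2^{-k}\lambda_{k,\ell}^\kappa,\quad
\hat s_\ell(a,h)=\Big(\ell\sum_{k:\,\ell\lambda_k\le1}\ \sum_{j\in J_k}W_j^2K_j^2\Big)^{1/2}+\hat\Delta_\ell.
\end{equation}
These quantities are observable. Let $\ell_n=(3D+2)\log n$ and $\mathcal H_n=\{2^{-i}:i\in\mathbb N_0,\ 2^i\le n\}$. For $h\in\mathcal H_n$ define, with $h'$ ranging over $\mathcal H_n$,
\begin{align*}
\sigma(a,h)&=\CLe\max_{h'\ge h}\,(h')^{-D}\hat s_{\ell_n}(a,h'),\\
b(a,h)&=\max_{h'\le h}\big(|\hat f_A(a;h)-\hat f_A(a;h')|-2\sigma(a,h')\big)_+.
\end{align*}
Here $\CLe$ is the constant from Lemma \ref{lem:dev}, which depends on $d$ and $w$ only. Let $\hat h(a)$ minimize $b(a,h)+2\sigma(a,h)$ over $\mathcal H_n$. Given a compact rectangle $\cR$, choose a $1/n$-net $G_n\subset\cR$ with $\mathcal O(n^D)$ points. Set $\check f_A(a)=\hat f_A(a';\hat h(a'))$, where $a'$ is a point of $G_n$ nearest to $a$.

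\begin{thm}\label{T:adapt}
For every $\alpha>0$ and every compact rectangle $\cR$, including a single point,
\[
\sup_{f_A\in\cF(\cR,\alpha)}\E_{f_A}\Big[\sup_{a\in\cR}|\check f_A(a)-f_A(a)|^2\Big]=\mathcal O\big(h_{n/\log n}^{2\alpha}\big).
\]
\end{thm}

For $d=1$ and $\beta>1$ the loss against the minimax rate is $(\log n)^{\frac{2\alpha}{(\alpha+2)(\beta+1)}}$, compared with $(\log n)^{\frac\alpha{\alpha+2}}$ in \cite{HM20}. Under \eqref{eq:light} there is no loss.

\subsection{The price of adaptation}

\begin{thm}\label{T:price}
Let Assumption \ref{ass:design} hold, let $0<\alpha<\alpha'$ and write $h_n=h_n(\alpha)$. Suppose that for some $\epsilon>0$,
\[
\sup_{f_A\in\cF(a,\alpha')}\E_{f_A}\big[|\hat f_n(a)-f_A(a)|^2\big]=\mathcal O(n^{-\epsilon}h_n^{2\alpha}).
\]
Then
\[
\liminf_{n\to\infty}\,h_{n/\log n}^{-2\alpha}\sup_{f_A\in\cF(a,\alpha)}\E_{f_A}\big[|\hat f_n(a)-f_A(a)|^2\big]>0.
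\]
\end{thm}

Under \eqref{eq:poly} the exponents in Corollary \ref{cor:rates} increase strictly with $\alpha$. The hypothesis is therefore met by every estimator which is rate-optimal for $\alpha'$ up to logarithms. Thus Theorem \ref{T:adapt} is optimal in all five regimes.

\section{Proofs}\label{sec:proofs}

The constants $c,C>0$ may change from line to line. They may depend on $d$, $w$, $f_X$, $\cR$ and the parameters of the class, but not on $n$, $k$, $h$ or $f_A$. We write $\E_X$ for the expectation given $X_1,\ldots,X_n$, and we take $n$ sufficiently large. Auxiliary lemmas are collected in Section \ref{ss:aux}.

\subsection{Proofs for Section \ref{sec:bounds}}

\begin{proof}[Proof of Theorem \ref{T:up}]
Let $P$ be the Taylor polynomial of degree $s$ of $f_A$ at $a$. For $|b-a|<r_A$ we have
\begin{equation}\label{eq:taylor}
|f_A(b)-P(b)|\le C|b-a|^\alpha.
\end{equation}
As $0\le f_A\le c_M$, the polynomial $P$ is uniformly bounded on this ball, so its coefficients in powers of $b-a$ are uniformly bounded. Hence \eqref{eq:taylor} holds for all $b\in\R^D$ with a larger $C$. The moment properties of $\tilde w$ now give
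\begin{equation}\label{eq:bias}
|\tilde f_A(a;h)-f_A(a)|\le Ch^\alpha.
\end{equation}

Define $Q(a,h)$ by
\[
h^D\big(\hat f_A(a;h)-\tilde f_A(a;h)\big)=Z(a,h)+Q(a,h),\qquad Z(a,h)=\sum_jW_j(K_j-\E_XK_j).
\]
For $F\in\{K,K^2\}$ we have $F(t)=\int\ind(t>u)F'(u)\di u$. By the definition of $\lambda_k$, for all $b\in\R^D$,
\[
\Big|\sum_{j\in J_k}q_jF(\ip b{\Theta_j})-\int F(\ip b{\theta(x)})\,\nu_k(\mathrm dx)\Big|\le\|F'\|_1\,\lambda_k^\kappa.
\]
We integrate this over $b$ with respect to the law of $(A-a)/h$. For $F=K$ we use \eqref{eq:reg}, and for $F=K^2$ we use $0\le q_j\le\lambda_k$ and Lemma \ref{lem:slab}. This yields
\begin{equation}\label{eq:QV}
|Q(a,h)|\le C\hat\Delta_1,\qquad
\sum_{j\in J_k}q_j^2\,\E_XK_j^2\le C\lambda_k\big(v_k(h,\mu)+\lambda_k^\kappa\big),
\end{equation}
where $\mu\in\cM$ depends on $a$ and $f_A$ only. Put
\[
T_\ell(h)=\sup_{\mu\in\cM}\sum_k4^{-k}\lambda_{k,\ell}\,v_k(h,\mu)+\hat\Delta_\ell^2.
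\]
Like $V_n$, this function is nondecreasing, and $T_\ell(h)/h$ is nonincreasing. The $K_j$ are conditionally independent and $\lambda_k^{1+\kappa}\le\lambda_k^{2\kappa}$. Therefore \eqref{eq:QV} gives $\E_X(Z+Q)^2\le CT_1(h)$. The theorem follows from the case $\ell=1$ of the bound
\begin{equation}\label{eq:ET}
\E\,T_\ell(h)\le Ch^{2\alpha+2D}\qquad\text{for }\ell\ge1,\quad m=n/\ell\to\infty,\quad h\asymp h_m.
\end{equation}

To prove \eqref{eq:ET}, let $E_k$ be the exceptional event in Lemma \ref{lem:weights}. Then
\[
\lambda_{k,\ell}\le\frac C{1+mp_k}+\ind(E_k),\qquad\Pb(E_k)\le C(1+mp_k)^{-2\kappa}.
\]
Let $\Delta_m=\sum_k2^{-k}(1+mp_k)^{-\kappa}$. Minkowski's inequality gives $\E\hat\Delta_\ell^2\le C\Delta_m^2$. The supremum in $T_\ell(h)$ has expectation at most
\[
CV_m(h)+\sum_k4^{-k}\Pb(E_k)\le C\big(V_m(h)+\Delta_m^2\big).
\]
Now \eqref{eq:ET} follows from \eqref{eq:hn} and Lemma \ref{lem:Delta}.
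\end{proof}

All lower bounds rest on one construction. We write $P_f$ for the law of $(X_1,Y_1)$ when $f_A=f$.

\begin{lem}\label{lem:hyp}
Let Assumption \ref{ass:design} hold. Fix $\alpha,\alpha',c_0>0$ and a compact rectangle $\cR\ni0$. There are $\zeta_0,C>0$ with the following property. Let $h=h_m(\alpha)<1$, and let $\mu\in\cM$ be finitely supported with
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_k\gamma_k(m)v_k(h,\mu)\ge c_0h^{2\alpha+2D}.
\end{equation}
Then there are $f_*\in\cF(\cR,\alpha)\cap\cF(\cR,\alpha')$ and a function $g$ with
\begin{equation}\label{eq:g}
g(0)=h^\alpha,\qquad|g(0,b_1)|\le Ch^\alpha(1+|b_1|/h)^{-1},
\end{equation}
such that, for $0<\zeta\le\zeta_0$ and $\xi=0$,
\begin{equation}\label{eq:hyp}
f_\xi:=f_*+\zeta g\big(\cdot-(0,\xi)\big)\in\cF(\cR,\alpha),\qquad\chi^2(P_{f_\xi},P_{f_*})\le C\zeta^2/m.
\end{equation}
For $d=1$, both $f_*$ and $f_0$ satisfy \eqref{eq:fourier} with $c_B=3$. If in addition
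\begin{equation}\label{eq:wide}
2^{-k}\ge h\quad\text{and}\quad2^{-k}\mu_k\ge h^{4/3}\qquad\text{whenever }\mu_k>0,
\end{equation}
then, for any $d$, \eqref{eq:hyp} holds for all $\xi\in\R^d$ with $|\xi|\le h^{2/3}$.
\end{lem}

\begin{proof}
Abbreviate $\gamma_k=\gamma_k(m)$, $v_k=v_k(h,\mu)$ and $\varepsilon=h^{\alpha+D}$. Let
\[
\Pi_xF(y)=\int F(y-\ip{b_1}x,b_1)\di b_1,\qquad\text{so that}\qquad(\Pi_xF)^{ft}(t)=F^{ft}(t,tx).
\]
Then $\Pi_xf_A$ is the conditional density of $Y_1$ given $X_1=x$. On $\R$ and on $\R^d$ we write $\phi_s$ for the Cauchy density with Fourier transform $e^{-s|t|}$. On $\R^d$ it is of order $s^{-d}(1+|b_1|/s)^{-D}$. The density $\Phi_{L,\omega}(b)=\phi_L(b_0)\phi_\omega(b_1)$ satisfies $\Pi_x\Phi_{L,\omega}=\phi_{L+\omega|x|}$. On $\R$ we have
\begin{equation}\label{eq:cauchy}
\phi_s(\cdot-y_0)\asymp\phi_{s'}\ \text{ if }s\asymp s',\ |y_0|\le Cs;\qquad\quad\phi_s\ge(s'/s)\,\phi_{s'}\ \text{ if }s'\le s.
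\end{equation}
Note that $|x|\asymp2^k$ on $O_k$. In particular the balls $O_k$ have bounded overlap.

\emph{Step 1: the perturbation.} Let $\Gamma$ be a Schwartz function with $\Gamma(0)=1$ whose Fourier transform is even, nonnegative and compactly supported in $\{t:|t_1|<|t_0|\}$. Put
\[
\Gamma_k(b)=\Gamma(b_0+\ip{z_k}{b_1},b_1),\qquad g_k(b)=\Gamma_k\Big(\frac{b_0}{2^kh},\frac{b_1}h\Big),\qquad
g=\sum_ku_kg_k,\qquad u_k=\frac{h^\alpha\gamma_kv_k}\Sigma.
\]
The $\Gamma_k$ are real and form a bounded family of Schwartz functions, and $\sum_ku_k=h^\alpha$. This gives \eqref{eq:g}. It also shows that the derivatives of $g$ of order $i$ are bounded by $C_ih^{\alpha-i}$. Hence $g$ and its global H\"older constant of order $\alpha$ are bounded by $C$.

Since $\Gamma_k^{ft}(t)=\Gamma^{ft}(t_0,t_1-t_0z_k)$, we have $\int g_k=0$, and $\Pi_xg_k=0$ for $x\notin O_k$. Moreover $|g_k|\le C2^kh^D\Phi_{2^kh,h}$, and therefore
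\begin{equation}\label{eq:Pig}
|\Pi_xg_k|\le C\,2^kh^D\,\ind(x\in O_k)\,\phi_{2^kh}.
\end{equation}
The function $\bar F=\sum_ku_k2^kh^D\Phi_{2^kh,h}$ satisfies $|g|\le C\bar F$ and $\bar F(b)\le C(1+|b_1|)^{-D}$. Splitting the sum at $2^k=1/\varepsilon$ and using $\gamma_kv_k\le4^{-k}$ for the larger $k$, we get
\begin{equation}\label{eq:mass}
\int\bar F=\sum_ku_k2^kh^D=\frac\varepsilon\Sigma\sum_k2^k\gamma_kv_k\le\frac\varepsilon\Sigma\Big(\frac\Sigma\varepsilon+2\varepsilon\Big)\le1+\frac2{c_0}.
\end{equation}

\emph{Step 2: the needles.} Choose $R\ge1$ such that the strip $\{|b_0|<R\}$ contains the $r_A$-neighborhood of $\cR$. Let $k_*$ be the largest $k$ with $2^kh^D\le1$. For $0\le k\le k_*$ put
\[
\bar\mu_k=2^kh^D+2^{-k/2}+\sum_{i=0}^k2^{-(k-i)/2}\mu_i,\qquad\omega_k=(2^{-k}\bar\mu_k)^{1/D},\qquad L_k=2^k\omega_k.
\]
Then $\bar\mu_k\ge\mu_k$, $\sum_k\bar\mu_k\le9$, $\omega_k\ge h$ and $L_0\ge1$. From $\bar\mu_{k+1}\ge2^{-1/2}\bar\mu_k$ we obtain $L_{k+1}\ge2^{1/4}L_k$. With a smooth probability density $\varphi$ supported in $[1,2]$, define
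\[
F_1(b)=\sum_{k=0}^{k_*}\frac{\bar\mu_k}{RL_k}\,\varphi\Big(\frac{b_0}{RL_k}\Big)\phi_{\omega_k}(b_1).
\]
Each summand is at most $C\bar\mu_k/(2^k\omega_k^D)=C$, and at most five summands are nonzero at any point. So $F_1\le C$ and $\int F_1\le9$, and $F_1$ vanishes on the strip.

We claim that, for all $\xi$ admitted in the lemma,
\begin{equation}\label{eq:mask}
\Pi_xF_1\ge c\,v_k\,\phi_{2^kh}(\cdot-\ip\xi x)\qquad\text{if }x\in O_k\text{ and }\mu_k>0.
\end{equation}
Let $k\le k_*$. Then $\omega_k|x|\asymp L_k$. Also $|\xi|\le\omega_k$, because either $\xi=0$, or \eqref{eq:wide} gives $\omega_k\ge h^{2/3}$. By \eqref{eq:cauchy}, the $k$th summand of $F_1$ contributes at least
\[
c\,\bar\mu_k\,\phi_{L_k}(\cdot-\ip\xi x)\ge c\,\frac{\bar\mu_kh}{\omega_k}\,\phi_{2^kh}(\cdot-\ip\xi x),
\]
and $\bar\mu_kh/\omega_k=h(2^k\bar\mu_k^d)^{1/D}\ge v_k$. Now let $k>k_*$. This is excluded by \eqref{eq:wide}, so $\xi=0$. We have $\bar\mu_{k_*}\asymp1$ and $\omega_{k_*}\asymp h$, and thus $\omega_{k_*}|x|\asymp2^kh\ge cL_{k_*}$. Hence the summand $k_*$ contributes at least $c\phi_{2^kh}$. This proves \eqref{eq:mask}.

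\emph{Step 3: the densities.} Let $\vartheta:\R\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[-R,R]$. Put $F_2(b)=(1-\vartheta(b_0))\bar F(b)$ and
\[
f_*=\Big(1-\eta\int(F_1+F_2)\Big)\Phi_{S,S}+\eta(F_1+F_2).
\]
First fix $S$ so large that $\Phi_{S,S}\le c_M/3$ and that its global H\"older constants of orders $\alpha$ and $\alpha'$ are at most $c_A/2$. This is possible by scaling. Then fix $\eta>0$ so small that $\eta\int(F_1+F_2)\le1/2$ and $\eta(F_1+F_2)\le c_M/3$. Since $F_1+F_2$ vanishes on the strip, $f_*$ lies in both classes.

We have $\vartheta(b_0)\bar F(b)\le C\Phi_{S,S}(b)$, and so $|g|\le Cf_*$. Under \eqref{eq:wide} only indices with $2^kh\le1$ occur in $g$, and then $|g(\cdot-(0,\xi))|\le C\Phi_{S,S}\le Cf_*$ for $|\xi|\le1$. Together with Step 1 this shows that $f_\xi$ is a density in $\cF(\cR,\alpha)$ if $\zeta_0$ is small. By \eqref{eq:Pig}, \eqref{eq:mask}, the bounded overlap of the $O_k$ and Assumption \ref{ass:design},
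\begin{align*}
\chi^2(P_{f_\xi},P_{f_*})&=\zeta^2\,\E\int\frac{(\Pi_Xg)^2(y-\ip\xi X)}{\Pi_Xf_*(y)}\di y
\le C\zeta^2\sum_{k:\,\mu_k>0}\frac{p_k\,u_k^2\,4^kh^{2D}}{v_k}\\
&=C\zeta^2\frac{\varepsilon^2}{\Sigma^2}\sum_k(p_k4^k\gamma_k)\,\gamma_kv_k\le\frac{C\zeta^2}{c_0m}.
\end{align*}
The last step uses $p_k4^k\gamma_k\le1/m$ and \eqref{eq:Sigma}.

\emph{Step 4: condition \eqref{eq:fourier}.} Let $d=1$ and $\|F\|_*=\int\operatorname{ess\,sup}_y|\nabla F^{ft}(x,y)|\di x$. Replacing $F$ by $(L\omega)^{-1}F(b_0/L,b_1/\omega)$ with $\omega\le L$ does not increase $\|F\|_*$. Multiplying $F$ by $\vartheta(b_0)$ increases it by a factor of at most $\|\vartheta^{ft}\|_1/(2\pi)$. With \eqref{eq:mass} and $\sum_k\bar\mu_k\le9$ we obtain $\|F_1\|_*+\|F_2\|_*+\|g\|_*\le C$. Since $\|\Phi_{S,S}\|_*=2\sqrt2<3$, it suffices to take $\eta$, and then $\zeta_0$, small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:low}]
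Replacing $Y_j$ by $Y_j-a_0-\ip{a_1}{X_j}$, we may assume $a=0$. By \eqref{eq:hn} there is a finitely supported $\mu$ which satisfies \eqref{eq:Sigma} with $m=n$ and $c_0=1/2$. Apply Lemma \ref{lem:hyp} with $\zeta=\zeta_0$. Then $f_0(0)-f_*(0)=\zeta_0h_n^\alpha$, and the $\chi^2$-divergence between the laws of the two samples is at most $(1+C/n)^n-1\le e^C$. The two-point bound \cite[Theorem 2.2]{T09} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Assumption \ref{ass:design} holds by Lemma \ref{lem:design}. Let $h$ be any sequence such that $h^{2\alpha}$ has the asserted order. It suffices to verify $V_n(h)\asymp h^{2\alpha+2D}$. Under \eqref{eq:poly} we have $p_k\asymp2^{-k(\beta+1)}$. So
\[
\gamma_k=\gamma_k(n)\asymp\min\big\{n^{-1}2^{-k(1-\beta)},\,4^{-k}\big\},
\]
and the first entry is the minimum exactly for $k\le k_n=\lfloor(\log_2n)/(\beta+1)\rfloor$.

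If $\beta<d/D$, then $V_n(h)\le Chn^{-1}\sum_k2^{-k(d/D-\beta)}\le Ch/n$. The unit mass at $k=0$ attains this order.

If $\beta=d/D$, then H\"older's inequality gives
\[
V_n(h)\le C\frac hn\sup_\mu\sum_{k\le k_n}\mu_k^{d/D}+Ch\sum_{k>k_n}2^{-k(1+\beta)}\le C\frac hn(\log n)^{1/D}.
\]
The uniform distribution on $\{0,\ldots,\lfloor\log_2(1/h)\rfloor\}\subset\{0,\ldots,k_n\}$ attains this order.

If $d/D<\beta<1$, then
\[
V_n(h)\le Cn^{-1}\sum_k2^{-k(1-\beta)}\min(1,h2^{k/D})\le Cn^{-1}h^{D(1-\beta)}.
\]
The unit mass at $k=\lfloor D\log_2(1/h)\rfloor\le k_n$ attains this order.

If $\beta=1$, then $V_n(h)\le\sum_k\gamma_k\asymp(\log n)/n$. Let $\mu$ be uniform on $\{0,\ldots,k_n\}$. Then $v_k=1$ whenever $h^{-D}(k_n+1)^d\le2^k\le2^{k_n}$. There are at least $c\log n$ such $k$, because $h^{-D}\le n^{D/(2\alpha+2D)}$ and $2^{k_n}\asymp n^{1/2}$.

If $\beta>1$, then $V_n(h)\le\sum_k\gamma_k\asymp n^{-2/(\beta+1)}$. The unit mass at $k_n$ attains this order, since $2^{k_n}\asymp h^{-\alpha-D}$.

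Under \eqref{eq:light} put $\delta=(\log n)^{-1/r}\asymp h^{\alpha+D}$. Then $np_k\ge\sqrt n$ for $2^k\le c/\delta$, and $np_k\le1$ for $2^k\ge C/\delta$. Thus $V_n(h)\le\sum_k\gamma_k\le C\delta^2$. The unit mass at the first $k$ with $2^k\ge C/\delta$ attains this order.

In each case the order found is that of $h^{2\alpha+2D}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unif}]
\emph{Lower bound.} We may assume that $0$ is an interior point of $\cR$. The hypotheses in Lemma \ref{lem:hyp} lie in $\cF(\cR,\alpha)$, so the proof of Theorem \ref{T:low} settles the case $\beta>d/D$.

For $\beta\le d/D$ take $m=n/\log n$ and $h=h_m$. The sequences $\mu$ used for these $\beta$ in the previous proof satisfy \eqref{eq:Sigma}, with a fixed $c_0$, and \eqref{eq:wide}. Choose $M\ge ch^{-1/3}$ points $\xi$ with $|\xi|\le h^{2/3}$ and mutual distances at least $C_1h$. If $C_1$ is large, \eqref{eq:g} shows that $f_*$ and the $f_\xi$ have mutual sup-distances at least $\zeta h^\alpha/2$ on $\cR$. The Kullback--Leibler divergence of $P_{f_\xi}^{\otimes n}$ from $P_{f_*}^{\otimes n}$ is at most $C\zeta^2\log n$. For a small fixed $\zeta$ this is below $(\log M)/10$. The claim follows from \cite[Theorem 2.5]{T09}.

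\emph{Upper bound for $\beta\le d/D$.} By \eqref{eq:bias} it suffices to consider $\hat f_A-\tilde f_A$. This function of $a$ is bounded by $Ch^{-D}$ and has Lipschitz constant at most $Ch^{-D-1}$. Apply Lemma \ref{lem:dev} with $\ell=\ell_n$ at each point of $G_n$. Using \eqref{eq:ET} and \eqref{eq:hlow} we get
\[
\E\sup_{a\in\cR}|\hat f_A-\tilde f_A|^2\le Ch^{-2D}\big(\E\,T_{\ell_n}(h)+n^De^{-\ell_n}+(nh)^{-2}\big)\le Ch^{2\alpha}.
\]

\emph{Upper bound for $\beta>d/D$.} The bound on $Q$ in \eqref{eq:QV} is uniform in $a$, and $\E\hat\Delta_1^2\le Ch^{2\alpha+2D}$ by \eqref{eq:ET}. It remains to show that $\E\sup_aZ(a,h)^2\le Ch^{2\alpha+2D}$.

Let $F\in\{K,K^2\}$. Then $F$ is a difference of two bounded monotone functions. Hence the class of functions $(u,\theta)\mapsto F((u-\ip a\theta)/h)$, $a\in\R^D$, has $L_2$ covering numbers at most $(2+1/t)^C$ at radius $t$. This holds uniformly in $h$ and in the underlying probability measure; see \cite[Lemmas 2.6.15 and 2.6.18, Theorem 2.6.7]{VW96}. Write $F_j$ for the value of such a function at $(U_j,\Theta_j)$. For weights $c_j$ which depend on the design only, put $s^2=\sum_jc_j^2$ and $\hat\tau^2=\sup_a\sum_jc_j^2F_j^2\le Cs^2$. Conditional symmetrization, Dudley's entropy bound and Jensen's inequality give, for every fixed $\eta\in(0,1)$,
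\begin{equation}\label{eq:dudley}
\E_X\sup_a\Big|\sum_jc_j(F_j-\E_XF_j)\Big|^2\le C\,\E_X\Big(\int_0^{\hat\tau}\!\sqrt{\log(2+s/t)}\di t\Big)^2
\le Cs^{2\eta}(\E_X\hat\tau^2)^{1-\eta}\le Cs^2.
\end{equation}

For $\beta\ge1$ take $F=K$ and $c_j=W_j$. By Lemma \ref{lem:weights} and the previous proof,
\[
\E\sup_aZ^2\le C\sum_k4^{-k}\E\lambda_k\le C\sum_k\gamma_k(n)\le Ch^{2\alpha+2D}.
\]

For $d/D<\beta<1$ we treat $Z_k=\sum_{j\in J_k}q_j(K_j-\E_XK_j)$ separately for each $k$. Put $\bar v_k=\min(1,h2^{k/D})$. By \eqref{eq:QV}, and by \eqref{eq:dudley} with $F=K^2$ and $c_j=q_j^2$,
\[
\E_X\sup_a\sum_{j\in J_k}q_j^2K_j^2\le C\lambda_k(\bar v_k+\lambda_k^\kappa)+C\Big(\sum_{j\in J_k}q_j^4\Big)^{1/2}\le C\lambda_k\big(\bar v_k+\lambda_k^{1/2}\big).
\]
Fix $\eta\in(0,1/3]$ with $(1-\eta)/D>1-\beta$. Apply \eqref{eq:dudley} with $F=K$ and $c_j=q_j$, so that $s^2\le2\lambda_k$. Since $1+(1-\eta)/2\ge2\kappa$, we get
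\[
\E_X\sup_aZ_k^2\le C\big(\lambda_k\bar v_k^{1-\eta}+\lambda_k^{2\kappa}\big).
\]
Minkowski's inequality and Lemmas \ref{lem:weights} and \ref{lem:Delta} yield
\[
\big(\E\sup_aZ^2\big)^{1/2}\le Cn^{-1/2}\sum_k2^{-k(1-\beta)/2}\,\bar v_k^{(1-\eta)/2}+Ch^{\alpha+D}.
\]
The terms of the sum increase geometrically up to $2^k\asymp h^{-D}$ and decrease geometrically afterwards. So the first term on the right is at most $Cn^{-1/2}h^{D(1-\beta)/2}\asymp h^{\alpha+D}$.
\end{proof}

\subsection{Proofs for Section \ref{sec:adapt}}

\begin{proof}[Proof of Theorem \ref{T:adapt}]
Let $\Omega$ be the event on which the conclusions of Lemma \ref{lem:dev} with $\ell=\ell_n$ hold for all $(a,h)\in G_n\times\mathcal H_n$. We have $\Pb(\Omega^c)\le Cn^{-2D-2}\log n$ and $|\check f_A-f_A|\le Cn^D$. So $\Omega^c$ contributes $\mathcal O(1/n)$ to the risk, which is negligible by \eqref{eq:hlow}.

Now work on $\Omega$. Fix $a\in G_n$, drop it from the notation, and write $\hat f_h=\hat f_A(a;h)$. By \eqref{eq:bias} we have $|\hat f_h-f_A(a)|\le Ch^\alpha+\sigma(h)$ for all $h\in\mathcal H_n$. As $\sigma$ is nonincreasing, this implies $b(h)\le Ch^\alpha$. The definition of $b$ gives
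\[
|\hat f_{\hat h}-\hat f_h|\le\begin{cases}b(h)+2\sigma(\hat h),&\hat h\le h,\\ b(\hat h)+2\sigma(h),&\hat h>h.\end{cases}
\]
By the choice of $\hat h$, both bounds are at most $2b(h)+4\sigma(h)$. Further $\sigma(h)^2\le Ch^{-2D}T_{\ell_n}(h)$, because the right side is nonincreasing in $h$. Thus, on $\Omega$,
\[
\max_{a\in G_n}|\check f_A(a)-f_A(a)|^2\le C\big(h^{2\alpha}+h^{-2D}T_{\ell_n}(h)\big)\qquad\text{for all }h\in\mathcal H_n.
\]
By \eqref{eq:hlow} the grid contains some $h\asymp h_{n/\ell_n}\asymp h_{n/\log n}$. For this $h$ the right side has expectation $\mathcal O(h^{2\alpha})$ by \eqref{eq:ET}. Finally, \eqref{eq:taylor} and \eqref{eq:hlow} give $|f_A(a)-f_A(a')|\le Cn^{-\min(\alpha,1)}\le Ch^\alpha$ for $a,a'\in\cR$ with $|a-a'|\le1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:price}]
We use the change of measure of Brown and Low \cite{BL96}. Let $a=0$, and apply Lemma \ref{lem:hyp} with $m=n/\log n$ and $c_0=1/2$. The likelihood ratio of $P_{f_0}^{\otimes n}$ with respect to $P_{f_*}^{\otimes n}$ has second moment at most $(1+C\zeta^2/m)^n\le n^{C\zeta^2}$. Fix $\zeta$ with $C\zeta^2\le\epsilon/2$. Since $f_*\in\cF(0,\alpha')$ and $h_n\le h_m$, the Cauchy--Schwarz inequality gives
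\[
\E_{f_0}|\hat f_n(0)-f_*(0)|\le n^{\epsilon/4}\big(\E_{f_*}|\hat f_n(0)-f_*(0)|^2\big)^{1/2}=o(h_m^\alpha).
\]
As $f_0(0)-f_*(0)=\zeta h_m^\alpha$, we conclude that $\E_{f_0}|\hat f_n(0)-f_0(0)|^2\ge(\zeta-o(1))^2h_m^{2\alpha}$.
\end{proof}

\subsection{Weights and auxiliary bounds}\label{ss:aux}

\begin{lem}\label{lem:weights}
There is $C=C(d)$ such that the events $E_k=\{\lambda_k>C/(1+np_k)\}$ satisfy $\Pb(E_k)\le C(1+np_k)^{-2}$. In particular $\E\lambda_k^t\le C'(1+np_k)^{-t}$ for $0<t\le2$.
\end{lem}

\begin{proof}
Since $\lambda_k\le1$, we may assume that $N=np_k$ exceeds a large constant depending on $d$. Let $M$ be the power of two with $N^{1/(2d)}\le M<2N^{1/(2d)}$. Partition $B_k$ into cubes $I$ of side $2^k/M$. There are $\mathcal O(\sqrt N)$ cubes, and $\nu_k(I)\asymp N^{-1/2}$.

The law of $X$ dominates $c_1p_k\nu_k$ for some $c_1=c_1(d)\in(0,1)$. We may therefore generate each $X_j$ in two stages. With probability $c_1p_k\nu_k(I)$ it receives the label $I$ and is drawn from $\nu_k(\cdot\mid I)$. Otherwise it receives no label and is drawn from the remaining part of the law. The number $n_I$ of points with label $I$ is binomial with mean $c_1N\nu_k(I)\asymp\sqrt N$. By Chernoff's bound, all $n_I$ lie between half and twice their means, except on an event of probability at most $C\sqrt Ne^{-c\sqrt N}$. We condition on labels with this property.

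Give the weight $q_j'=\nu_k(I)/n_I\le C/N$ to the points with label $I$, and weight zero to all others. For every cap $H$, the sum $\sum_jq_j'\ind(X_j\in H)$ then has mean $\nu_k(H)$. Let $\mathcal D$ be its maximal deviation from the mean over all caps. With independent copies $X_j'$ carrying the same labels and with Rademacher signs $\epsilon_j$, symmetrization gives
\[
\E\,\mathcal D^t\le\E\sup_H\Big|\sum_j\epsilon_jq_j'\big(\ind(X_j\in H)-\ind(X_j'\in H)\big)\Big|^t,\qquad t\ge1.
\]
Only cubes which meet both $H$ and its complement contribute. Since $\rho$ is convex, the cap $H=\{x:b_0+\ip{b_1}x>u\rho(x)\}$ is convex if $u\ge0$, and its complement is convex if $u<0$. The contributing cubes therefore lie within distance $\sqrt d\,2^k/M$ of the boundary of a convex subset of $[-2^k,2^k]^d$. Their total $\nu_k$-measure is thus at most $C/M$. Consequently the squared coefficients of each Rademacher sum add up to at most $C/(NM)$.

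The caps are preimages of half-spaces of $\R^D$, so their VC dimension is at most $D+1$. There are at most $2N$ labelled points. By Sauer's lemma the supremum extends over at most $(4N+1)^{D+1}$ distinct sums. Hoeffding's inequality and a union bound give
\[
(\E\,\mathcal D^t)^{1/t}\le C_t\Big(\frac{\log N}{NM}\Big)^{1/2}\le C_t\,N^{-\frac12-\frac1{4d}}\sqrt{\log N}.
\]
As $\kappa=\frac12+\frac1{4d+2}$, Markov's inequality with a large $t$ shows that $\Pb(\mathcal D>N^{-\kappa})\le CN^{-2}$. Outside the exceptional events, the criterion \eqref{eq:crit} is at most $C/N$ at $q'$. Hence so is its minimum $\lambda_k$.
\end{proof}

\begin{lem}\label{lem:slab}
If $f_A\le c_M$, then for every $a\in\R^D$ there is $\mu\in\cM$ such that, for all $k\ge0$ and $h>0$,
\[
\E\int K^2\big(\ip{A-a}{\theta(x)}/h\big)\,\nu_k(\mathrm dx)\le C\,v_k(h,\mu).
\]
The constant depends on $d$, $w$ and $c_M$ only.
\end{lem}

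\begin{proof}
We may assume $a=0$. For $k\in\mathbb Z$ put $|b|_k=2^{-k}|b_0|+|b_1|$. Under $\nu_k$, the vector $y=2^{-k}x$ has a bounded density on $[-1,1]^d$, and $|\ip b{\theta(x)}|\ge c|2^{-k}b_0+\ip{b_1}y|$. This implies
\[
\nu_k\{x:|\ip b{\theta(x)}|\le t\}\le Ct/|b|_k,\qquad t>0.
\]
Indeed, if $2^{-k}|b_0|\le2\sqrt d\,|b_1|$, then $y$ is confined to a slab of width $Ct/|b|_k$. Otherwise the set has measure zero unless $t\ge c|b|_k$. Since $K$ is even and satisfies \eqref{eq:K}, we obtain
\begin{equation}\label{eq:slab}
\int K^2\big(\ip b{\theta(x)}/h\big)\,\nu_k(\mathrm dx)\le\frac{Ch}{|b|_k}\int_0^\infty u\,|(K^2)'(u)|\di u\le Ch\,2^{k/D}\Psi_k(b),
\end{equation}
where $\Psi_k(b)=2^{-k/D}/|b|_k$. The set $\{\Psi_k>t\}$ has volume $Ct^{-D}$, with $C$ independent of $k$.

The cones $S_i=\{b:2^{-i}|b_0|\le|b_1|<2^{1-i}|b_0|\}$, $i\in\mathbb Z$, partition $\R^D$ up to a null set. With $m_i=\Pb(A\in S_i)$,
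\[
\E\big[\Psi_i(A)\ind(A\in S_i)\big]\le\int_0^\infty\min(m_i,Cc_Mt^{-D})\di t\le Cm_i^{d/D}.
\]
On $S_i$ we have
\[
\frac{\Psi_k}{\Psi_i}\le\frac{3\cdot2^{(i-k)/D}}{1+2^{i-k}}\le3\cdot2^{-|k-i|/D}.
\]
Put $\mu_k=c_2\sum_i2^{-|k-i|/D}m_i$, where $1/c_2=\sum_{i\in\mathbb Z}2^{-|i|/D}$. Then $\mu\in\cM$, and Jensen's inequality gives
\[
\E\,\Psi_k(A)\le C\sum_i2^{-|k-i|/D}m_i^{d/D}\le C\mu_k^{d/D}.
\]
The lemma follows from \eqref{eq:slab} and the boundedness of $K$.
\end{proof}

\begin{lem}\label{lem:Delta}
If $h_m\le1$, then $\Delta_m=\sum_k2^{-k}(1+mp_k)^{-\kappa}\le Ch_m^{\alpha+D}$.
\end{lem}

\begin{proof}
Write $h=h_m$ and $\varepsilon=h^{\alpha+D}$. Taking a unit mass for $\mu$ in \eqref{eq:V} and using \eqref{eq:hn}, we get
\[
(1+mp_k)^{-1}\le\varepsilon^24^k\max(1,h^{-1}2^{-k/D}).
\]
The terms of $\Delta_m$ with $2^{-k}\le\varepsilon$ add up to at most $2\varepsilon$. A term with $\varepsilon<2^{-k}\le h^D$ is at most $\varepsilon(2^k\varepsilon)^{2\kappa-1}$, and these terms add up to at most $C\varepsilon$. A term with $2^{-k}>h^D$ is at most
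\[
\varepsilon^{2\kappa}h^{-\kappa}\,2^{k(2\kappa-1-\kappa/D)}=\varepsilon\,h^{\alpha/(2d+1)},
\]
because $2\kappa-1=\kappa/D=1/(2d+1)$. There are at most $1+D\log_2(1/h)$ such terms.
\end{proof}

\begin{lem}\label{lem:dev}
There is $\CLe=\CLe(d,w)$ such that, for all $f_A\le c_M$, $a\in\R^D$, $h>0$ and $\ell\ge1$, with probability at least $1-4e^{-\ell}$,
\[
h^D|\hat f_A(a;h)-\tilde f_A(a;h)|\le\CLe\,\hat s_\ell(a,h)\qquad\text{and}\qquad\hat s_\ell(a,h)^2\le CT_\ell(h).
\]
\end{lem}

\begin{proof}
We condition on the design. Let $J$ be the union of the $J_k$ with $\ell\lambda_k\le1$, and let $Z_J$ be the part of $Z$ with indices in $J$. Put
\[
\tau^2=\sum_{j\in J}W_j^2\,\E_XK_j^2,\qquad\hat\tau^2=\sum_{j\in J}W_j^2K_j^2,\qquad\bar W=\|K\|_\infty\max_{j\in J}W_j,
\]
with $\bar W=0$ if $J$ is empty. Each of the other shells has $\lambda_{k,\ell}=1$ and contributes at most $C2^{-k}$ to $|Z|$. For $j\in J_k\subset J$ we have $\ell W_j\le C2^{-k}\lambda_{k,\ell}$. Together with the first bound in \eqref{eq:QV}, this gives
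\[
|Z-Z_J|+|Q|+\ell\bar W\le C\hat\Delta_\ell,\qquad C=C(d,w).
\]
Apply Bernstein's inequality to the variables $W_jK_j$ and to the variables $W_j^2K_j^2$, $j\in J$. With probability at least $1-4e^{-\ell}$,
\[
|Z_J|\le\sqrt{2\ell}\,\tau+2\ell\bar W,\qquad
|\hat\tau^2-\tau^2|\le\sqrt{2\ell}\,\bar W\tau+\ell\bar W^2\le\tau^2/2+2\ell\bar W^2.
\]
On this event $\tau^2\le2\hat\tau^2+4\ell\bar W^2$, which proves the first assertion. Also $\hat\tau^2\le2\tau^2+2\ell\bar W^2$, and $\ell\tau^2\le CT_\ell(h)$ by \eqref{eq:QV}. This proves the second.
\end{proof}

\begin{lem}\label{lem:design}
We have $p_k>0$ for all $k$, and Assumption \ref{ass:design} holds, in each of the following cases:
\begin{itemize}
\item[(i)] $f_X\asymp F$ for a positive quasi-concave function $F$;
\item[(ii)] $f_X\asymp F$ for a product $F(x)=\prod_iF_i(x_i)$ of positive unimodal functions;
\item[(iii)] $f_X$ satisfies \eqref{eq:light}.
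\end{itemize}
\end{lem}

\begin{proof}
In cases (i) and (ii) the minimum of $F$ over a closed cube is attained at a vertex, so $p_k>0$. Choose $x\in B_k$ with $F(x)\le2\inf_{B_k}F$. In case (i) the convex set $\{F>F(x)\}$ does not contain $x$. So there is a unit vector $u$ such that $F\le F(x)$ on $\{y:\ip{y-x}u>0\}$. In case (ii) there is $u\in\{-1,1\}^d$ such that $F\le F(x)$ on $\{y:u_i(y_i-x_i)>0\text{ for all }i\}$. In both cases take $z_k=2^{-k}x+(2+\sqrt d)u$. Then $2\le|z_k|\le C$ and $F\le F(x)$ on $O_k$, which gives $\Pb(X\in O_k)\le Cp_k$.

In case (iii) take $z_k=z$, where $|z|\ge2$ is so large that $c(|z|-1)^r\ge Cd^{r/2}$ for the constants in \eqref{eq:light}. Then $\sup_{O_k}f_X\le(C/c)\inf_{B_k}f_X$.
\end{proof}

\end{document}
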